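# A REFLECTION PROOF FOR THE COMPOUND POISSON DISORDER PROBLEM WITH EXPONENTIAL JUMPS

Claude

*Autonomous unpublished manuscript*

In the disorder problem one looks for an alarm time that balances false alarms against delay in detecting a change in the law of an observed process. Gapeev solved the Bayesian problem explicitly for a compound Poisson process with exponential jumps. We give a short, self-contained proof of his theorem. The method is to compare the a posteriori odds process with its reflection at a barrier. One inequality then proves optimality for all values of the parameters, and the explicit solution follows by integrating one linear equation.

**1. Introduction.** Suppose that the law of an observed process $X$ changes at an unobservable time $\theta$, which has an atom at zero and is otherwise exponentially distributed. An observer must decide when to announce the change. A premature alarm costs one unit, and a late alarm costs $c$ per unit of delay. The Bayesian disorder problem asks for the alarm time of least expected cost.

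The Wiener case is due to Shiryaev (see [12], Chapter IV), and the Poisson case was settled by Peskir and Shiryaev [11]. Gapeev ([7], Theorem 4.1) found the value function and the optimal boundary for a compound Poisson process with exponential jumps. His proof passes through the filtering equation and the general theory of optimal stopping to a free-boundary problem. It then identifies the boundary by three different arguments, depending on the parameters: monotonicity of paths, an analysis of blow-up at a singular point, and a verification by Itô's formula. Dayanik and Sezer [6] treated general jump distributions by successive approximation of the value function (see also [5]). Buonaguidi [3] studied completely monotone jumps by hyperexponential approximation.

Our aim is to prove Gapeev's theorem directly. We reflect the odds process at a barrier, chosen so that running the reflected process forever from the barrier costs exactly one false alarm. The reflected process never exceeds the original one and agrees with it until the barrier is reached. This proves that it is optimal to stop at the barrier. We need no stochastic calculus, general theory of optimal stopping, variational inequality or approximation scheme. The only probabilistic tools are the likelihood ratio of two compound Poisson laws and the strong Markov property.

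Several ideas are borrowed. The passage to the odds under the no-change measure is that of [1] and [6], and conditioning on the first jump is basic in [5] and [6]. The link between stopping and reflection is classical in singular control (see Karatzas and Shreve [8]). It is close to the restart description of the Gittins index by Katehakis and Veinott [9], and to maximum representations (see, e.g., [4]). The nearest precedent known to us for our barrier equation is in Noba and Yamazaki [10], who use an equation of the same form in a control problem for Lévy processes and verify optimality through variational inequalities. The explicit formulas, including the integrating factor $G$ below, are Gapeev's. Our contribution is the comparison proof for the disorder problem and the resulting short route to those formulas.

Section 2 formulates the problem and expresses the risk through the odds. Section 3 proves optimality. Section 4 computes the value function and the boundary in all four cases of [7], Theorem 4.1. The variational problem, to which that theorem is applied in [7], is not discussed here.

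**2. Formulation of the Bayesian problem.** Fix positive numbers $\lambda$, $c$ and $\lambda_0\ne\lambda_1$. Let $X$ be the coordinate process on the space of right-continuous step paths starting at zero, and let $(\mathcal F_t)$ be its filtration. For $s\in[0,\infty]$, let $P^s$ be the law under which $X$ has independent increments and is compound Poisson with Lévy measure $e^{-\lambda_0x}dx$ before time $s$ and $e^{-\lambda_1x}dx$ afterwards, $x>0$. The symbol $E$ without a subscript denotes expectation under $P^\infty$.

Under $P_\pi$, $\pi\in[0,1]$, we have $P_\pi[\theta=0]=\pi$ and $P_\pi[\theta>t]=(1-\pi)e^{-\lambda t}$, and $X$ has law $P^s$ given $\theta=s$. The problem is to find

$$V(\pi)=\inf_\tau R(\pi,\tau),\qquad R(\pi,\tau)=P_\pi[\tau<\theta]+cE_\pi[\tau-\theta]^+, \tag{2.1}$$

where $\tau$ ranges over all $(\mathcal F_t)$ stopping times, and to find a minimizer. For $\pi=1$ the time $\tau=0$ has zero risk, so let $\pi<1$. Put

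$$\delta=\lambda_0-\lambda_1,\qquad \kappa=\frac1{\lambda_1}-\frac1{\lambda_0},\qquad \varphi(\pi)=\frac{\pi}{1-\pi},\qquad Z_t=e^{\delta X_t+(\lambda-\kappa)t},$$

and define the increasing affine maps

$$\Phi_{s,t}(y)=y\frac{Z_t}{Z_s}+\lambda\int_s^t\frac{Z_t}{Z_u}\,du\qquad(0\le s\le t,\ y\ge0). \tag{2.2}$$

They satisfy $\Phi_{t,t}(y)=y$ and $\Phi_{s,t}\circ\Phi_{u,s}=\Phi_{u,t}$. As $t$ varies, $\Phi_{s,t}(y)$ is multiplied by $e^{\delta x}$ when $X$ jumps by $x$, and between jumps it follows the equation

$$\dot y=m(y),\qquad m(y)=\lambda+(\lambda-\kappa)y. \tag{2.3}$$

The density of $P^s$ with respect to $P^\infty$ on $\mathcal F_t$ is $1$ for $s\ge t$. For $s<t$, comparing the joint densities of the jump times and sizes gives the value $e^{\delta(X_t-X_s)-\kappa(t-s)}$. Write $\Phi_t=\Phi_{0,t}(\varphi(\pi))$. Averaging over $\theta$, we get, for $\Gamma\in\mathcal F_t$,

$$P_\pi[\Gamma,\theta>t]=(1-\pi)e^{-\lambda t}P^\infty[\Gamma],\qquad P_\pi[\Gamma,\theta\le t]=(1-\pi)e^{-\lambda t}E[\Phi_t;\Gamma].$$

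Thus the a posteriori probability $\pi_t=P_\pi[\theta\le t\mid\mathcal F_t]$ has odds $\varphi(\pi_t)=\Phi_t$. Moreover,

$$P_\pi[\tau<\theta]=(1-\pi)\int_0^\infty\lambda e^{-\lambda s}P^\infty[\tau<s]\,ds,\qquad E_\pi[\tau-\theta]^+=\int_0^\infty P_\pi[\theta\le t\le\tau]\,dt.$$

Hence, for every stopping time $\tau\le\infty$,

$$R(\pi,\tau)=(1-\pi)\,E\Big[c\int_0^\tau e^{-\lambda t}\Phi_t\,dt+e^{-\lambda\tau}\Big]. \tag{2.4}$$

**3. Preliminary results on the reflected odds.** For $b>0$ and $y\ge0$, define the odds process *reflected at $b$* and its total cost by

$$\Psi_t(y)=\Phi_{0,t}(y)\wedge\inf_{0\le s\le t}\Phi_{s,t}(b),\qquad U_b(y)=cE\int_0^\infty e^{-\lambda t}\Psi_t(y)\,dt. \tag{3.1}$$

The process $\Psi$ is adapted and right-continuous, with $\Psi_0(y)=y\wedge b$ and $0\le\Psi_t(y)\le b$.

LEMMA 3.1. (a) *The function $U_b$ is continuous and concave on $[0,\infty)$, strictly increasing on $[0,b]$ and constant on $[b,\infty)$.*

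(b) *For every stopping time $\tau$, with the last term read as zero on $\{\tau=\infty\}$,*

$$U_b(y)=E\Big[c\int_0^\tau e^{-\lambda t}\Psi_t(y)\,dt+e^{-\lambda\tau}U_b(\Psi_\tau(y))\Big]. \tag{3.2}$$

(c) *The equation $U_b(b)=1$ has a unique root $b_*>0$, and $b_*\ge\lambda/c$.*

PROOF. (a) As a function of $y$, $\Psi_t(y)$ is the minimum of an increasing affine function and a constant. The term $s=0$ in (3.1) shows that it is constant for $y\ge b$. These properties pass to $U_b$, continuity by bounded convergence. If $y<y'\le b$, then $\Psi_t(y)<\Psi_t(y')$ for small $t$ by right-continuity, so $U_b(y)<U_b(y')$.

(b) Increasing affine maps commute with infima, so the composition rule gives

$$\Psi_{s+t}(y)=\Phi_{s,s+t}(\Psi_s(y))\wedge\inf_{s\le u\le s+t}\Phi_{u,s+t}(b).$$

The right-hand side is the process (3.1) started from $\Psi_s(y)$ and driven by $X_{s+\cdot}-X_s$. On $\{\tau<\infty\}$, the process $X_{\tau+\cdot}-X_\tau$ is independent of $\mathcal F_\tau$ and has law $P^\infty$ (the strong Markov property; see [2], Chapter I). Splitting the integral in (3.1) at $\tau$ gives (3.2).

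(c) The quantity $\Psi_t(b)=\inf_{s\le t}\Phi_{s,t}(b)$ is concave in $b$. When $b$ increases by $\varepsilon$, it increases by at least $\varepsilon\inf_{s\le t}Z_t/Z_s>0$. Thus $b\mapsto U_b(b)$ is concave, hence continuous, on $(0,\infty)$, and its difference quotients are bounded below by a positive constant. Since $U_b(b)\le cb/\lambda$, the claim follows. $\square$

From now on, $b=b_*$, $U=U_{b_*}$ and $B_*=b_*/(1+b_*)$.

LEMMA 3.2. *We have $V(\pi)=(1-\pi)U(\varphi(\pi))$, and the stopping time*

$$\tau_*=\inf\{t\ge0\mid\Phi_t\ge b\}=\inf\{t\ge0\mid\pi_t\ge B_*\} \tag{3.3}$$

*is optimal in* (2.1).

PROOF. Let $y=\varphi(\pi)$. Since $\Psi_t(y)\le\Phi_t$ and $U\le1$, formulas (3.2) and (2.4) give, for every $\tau$,

$$U(y)\le E\Big[c\int_0^\tau e^{-\lambda t}\Phi_t\,dt+e^{-\lambda\tau}\Big]=\frac{R(\pi,\tau)}{1-\pi}. \tag{3.4}$$

If $s<\tau_*$ and $s\le t$, then $\Phi_{s,t}(b)\ge\Phi_{s,t}(\Phi_s)=\Phi_t$, so such $s$ can be dropped from (3.1). Therefore $\Psi_t(y)=\Phi_t$ for $t<\tau_*$, and $\Psi_{\tau_*}(y)=\Phi_{\tau_*}\wedge b=b$ on $\{\tau_*<\infty\}$. As $U(b)=1$, equality holds in (3.4) for $\tau=\tau_*$. $\square$

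By Lemma 3.1, it follows that $V$ is absolutely continuous on $[0,1]$, that $V(\pi)=1-\pi$ exactly when $\pi\ge B_*$, and that

$$\overline B\le B_*<1,\qquad\text{where }\overline B=\frac{\lambda}{\lambda+c}. \tag{3.5}$$

REMARK 3.3. The exponential form of the jumps played no role in this section. We used only (2.2), (2.4) and the fact that $\log Z$ is a Lévy process in the observation filtration under $P^\infty$.

**4. Explicit solution for exponential jumps.** It remains to compute $V$ and $B_*$. Put $\gamma=\lambda_0/\delta$ and $\widehat B=\lambda/\kappa$. Then $\kappa\gamma=1/\lambda_1$ and $\kappa(\gamma-1)=1/\lambda_0$. We have $\gamma>1$ and $\kappa>0$ if $\lambda_0>\lambda_1$, while $\gamma<0$ and $\kappa<0$ if $\lambda_0<\lambda_1$. For $0<z<1$, define

$$D(z)=\kappa z^{1-\gamma}(1-z)^\gamma,\qquad r(z)=(\lambda-\kappa z)\varphi(z)^{-\gamma},\qquad C(z,B)=D(B)-c\varphi(z)^{1-\gamma},$$

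$$G(z)=\begin{cases}|z-\widehat B|^a(1-z)^{-a-1},&\widehat B\ne1,\\ e^{-\gamma\varphi(z)}(1-z)^{-1},&\widehat B=1,\end{cases}\qquad\text{where } a=\frac{\gamma-1+\widehat B}{1-\widehat B}.$$

By continuity, $D(1)=0$ if $\gamma>1$ and $D(0)=0$ if $\gamma<0$. The definitions give, with $z\ne\widehat B$ in the last identity,

$$r+D=\lambda\varphi^{-\gamma},\qquad D'=-\varphi^{-\gamma}\Big(\frac1{\lambda_0}+\frac{\varphi}{\lambda_1}\Big),\qquad \frac{G'}{G}=\frac{\gamma-1+z}{(z-\widehat B)(1-z)}=\frac{D'}{r}. \tag{4.1}$$

If $0<\widehat B<1$, then $a>0$ and $G(\widehat B)=0$. In every case, $G$ is locally absolutely continuous on $[0,1)$.

We first derive an equation for $U$. Let $0<y\le b$, let $y_t$ solve (2.3) with $y_0=y$, and let $T$ be the first jump time of $X$. Solutions of (2.3) are monotone in time, so for $t<T$ the infimum in (3.1) is attained at $s=0$ or $s=t$. Hence $\Psi_t(y)=y_t\wedge b$ for $t<T$. If the first jump has size $x$, then $\Psi_T(y)=((y_T\wedge b)e^{\delta x})\wedge b$. Since $U(\cdot\wedge b)=U$, formula (3.2) with $\tau=t\wedge T$ reads

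$$U(y)=e^{-qt}U(y_t)+\int_0^te^{-qs}N(y_s\wedge b)\,ds,$$

where

$$q=\lambda+\frac1{\lambda_0},\qquad N(y)=cy+\int_0^\infty U(ye^{\delta x})e^{-\lambda_0x}\,dx.$$

The function $N$ is continuous, and the concave function $U$ has finite one-sided derivatives on $(0,\infty)$. Differentiating at $t=0$ gives

$$m(y)U'(y)=qU(y)-N(y)\qquad(0<y\le b), \tag{4.2}$$

where $U'$ is the right derivative if $m(y)>0$ and the left derivative otherwise.

Now let $y=\varphi(\pi)$, and define $z=z(x)$ by $\varphi(z)=ye^{\delta x}$. By Lemma 3.2, wherever the derivatives exist,

$$U(y)=(1+y)V(\pi),\qquad U'(y)=V(\pi)+(1-\pi)V'(\pi). \tag{4.3}$$

Also $(1-\pi)m(y)=\lambda-\kappa\pi$ and $q(1+y)-m(y)=1/\lambda_0+y/\lambda_1$. So, for almost every $\pi\in(0,B_*)$, equation (4.2) becomes

$$(\lambda-\kappa\pi)V'(\pi)+\int_0^\infty[V(z)-V(\pi)]\big(e^{-\lambda_0x}+ye^{-\lambda_1x}\big)\,dx+cy=0. \tag{4.4}$$

By (4.1), the weight in this integral has tail

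$$\frac{e^{-\lambda_0x}}{\lambda_0}+\frac{ye^{-\lambda_1x}}{\lambda_1}=-y^\gamma D'(z).$$

Integration by parts therefore turns the integral into $-y^\gamma\int_\pi^{z(\infty)}V'(z)D'(z)\,dz$. If $\lambda_0>\lambda_1$, then $z(\infty)=1$, and $\int_{B_*}^1V'D'\,dz=D(B_*)$ because $V'=-1$ there. If $\lambda_0<\lambda_1$, then $z(\infty)=0$, and $D'$ is bounded near $0$. Set

$$\beta=\begin{cases}B_*,&\lambda_0>\lambda_1,\\0,&\lambda_0<\lambda_1,\end{cases}\qquad I(\pi)=\int_\pi^\beta V'(z)D'(z)\,dz. \tag{4.5}$$

In both cases, dividing (4.4) by $y^\gamma$ gives

$$rV'=C(\cdot,\beta)+I\qquad\text{a.e. on }(0,B_*). \tag{4.6}$$

The product $GI$ is absolutely continuous between $\pi$ and $\beta$, and it vanishes at $\beta$. By (4.1) and (4.6), $(GI)'=G'(I-rV')=-G'C(\cdot,\beta)$ almost everywhere. Hence

$$G(\pi)I(\pi)=\int_\pi^\beta C(z,\beta)G'(z)\,dz\qquad\text{for every }\pi\in(0,B_*]. \tag{4.7}$$

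Substituting in (4.6), we obtain $V'=g(\cdot,\beta)$ almost everywhere on $(0,B_*)$, where

$$g(\pi,B)=\frac1{r(\pi)}\Big(C(\pi,B)+\frac1{G(\pi)}\int_\pi^BC(z,B)G'(z)\,dz\Big)\qquad(\pi\ne\widehat B). \tag{4.8}$$

We can now state Gapeev's theorem and finish its proof. Remark 4.2 matches our notation with his.

THEOREM 4.1. *In the Bayesian problem* (2.1), *the stopping time* (3.3) *is optimal and, with $\beta$ as in* (4.5),

$$V(\pi)=\begin{cases}1-B_*-\displaystyle\int_\pi^{B_*}g(z,\beta)\,dz,&0\le\pi<B_*,\\[6pt] 1-\pi,&B_*\le\pi\le1.\end{cases} \tag{4.9}$$

*The boundary $B_*$ is determined as follows.*

(i) *If $\lambda_0>\lambda_1$ and $c>\kappa-\lambda$, then $B_*=\overline B$.*

(ii) *If $\lambda_0>\lambda_1$ and $c=\kappa-\lambda$, then $B_*=\overline B=\widehat B$.*

(iii) *If $\lambda_0>\lambda_1$ and $c<\kappa-\lambda$, then $B_*>\overline B$, and $B_*$ is the unique zero in $(\widehat B,1)$ of*

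$$H(B)=-\int_{\widehat B}^BC(z,B)G'(z)\,dz. \tag{4.10}$$

(iv) *If $\lambda_0<\lambda_1$, then $B_*$ is the unique root in $(0,1)$ of $g(B,0)=-1$.*

PROOF. Optimality is Lemma 3.2. Formula (4.9) follows by integrating $V'=g(\cdot,\beta)$, since $V$ is absolutely continuous on $[0,1]$.

(i) and (ii) Here $m(\lambda/c)=\lambda(c+\lambda-\kappa)/c\ge0$, and all jumps of the odds are upward. Hence $\Phi_{s,t}(\lambda/c)\ge\lambda/c$ for all $s\le t$. The process started and reflected at $\lambda/c$ is therefore constant, so $U_{\lambda/c}(\lambda/c)=1$. Lemma 3.1(c) gives $b_*=\lambda/c$, that is, $B_*=\overline B$. In case (ii), $\kappa=\lambda+c$, so $\overline B=\widehat B$.

(iii) Here $0<\widehat B<\overline B\le B_*$ by (3.5). Since $G(\widehat B)=0$, putting $\pi=\widehat B$ in (4.7) gives $H(B_*)=0$. Next, write

$$H(B)=-D(B)G(B)+c\int_{\widehat B}^B\varphi^{1-\gamma}G'\,dz.$$

On $(\widehat B,1)$, the identities (4.1) give $G'>0$ and

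$$H'=(-r-D+c\varphi^{1-\gamma})G'=(c\varphi-\lambda)\varphi^{-\gamma}G'.$$

Thus $H$ starts from $H(\widehat B)=0$, strictly decreases up to $\overline B$ and strictly increases afterwards. So $B_*$ is its only zero in $(\widehat B,1)$, and $B_*>\overline B$.

(iv) Here $m>0$ on $[0,\infty)$. By (4.2), the right derivative of $U$ is continuous on $(0,b]$. It vanishes at $b$, because $U$ is constant on $[b,\infty)$. Hence $U'(b-)=0$, and (4.3) gives $g(B_*,0)=V'(B_*-)=-1$.

For uniqueness, put $M=rG$. Then $M(0+)=0$, and (4.1) gives $M'=\lambda(\varphi^{-\gamma})'G>0$. Integrating by parts in (4.8) and using $(\varphi^{1-\gamma})'=(\lambda_1/\lambda_0)\varphi\,(\varphi^{-\gamma})'$, we get

$$g(\pi,0)=-\frac{c}{M(\pi)}\int_0^\pi(\varphi^{1-\gamma})'G\,dz=-\frac{c\lambda_1}{\lambda\lambda_0}\cdot\frac1{M(\pi)}\int_0^\pi\varphi\,dM. \tag{4.11}$$

The last factor is the mean over $(0,\pi)$ of the strictly increasing function $\varphi$ with the positive weight $M'$. It strictly increases with $\pi$, so the root is unique. $\square$

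REMARK 4.2. In this remark, the numbers (4.16)–(4.28) refer to [7]. The function $C$ in (4.19) is $\delta$ times ours, and the function $G$ in (4.20) is a positive multiple of ours. The function $A$ in (4.18) and the factor multiplying $F$ in (4.16) satisfy

$$\frac1{A(z)z(1-z)}=-\frac{G'(z)}{G(z)}=-\frac{D'(z)}{r(z)},\qquad \frac{\gamma\lambda_1(1-z)\varphi(z)^\gamma}{\lambda_1+\delta z}=-\frac1{\delta D'(z)}.$$

Consequently, (4.17) says $F(z,B)=-\delta D'(z)g(z,B)$, and (4.25) says $F(z)=-\delta D'(z)g(z,0)$. The integrand in (4.16) is thus $g(z,\beta)$, and our value function is (4.26). The function in (4.27) is a positive multiple of our $H$, and (4.28) is the equation $g(B_*,0)=-1$. (The signs of $H'$ stated in the proof in [7] are reversed, which does not affect the result.)

REMARK 4.3. The conclusions of [7] on smooth fit follow as well. By (4.3), the condition $V'(B_*-)=-1$ is equivalent to $U'(b-)=0$, which was proved above in case (iv). If $\lambda_0>\lambda_1$, letting $y\uparrow b$ in (4.2) gives $m(b)U'(b-)=\lambda-cb$. So smooth fit holds in case (i) and fails in case (iii). In case (ii), the computation (4.11) applies to $g(\pi,\widehat B)$ with $\widehat B$ as the lower limit of integration. It gives $V'(B_*-)=-\lambda_1/\lambda_0>-1$, so smooth fit fails there too.

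## REFERENCES

[1] BAYRAKTAR, E., DAYANIK, S. and KARATZAS, I. (2005). The standard Poisson disorder problem revisited. *Stochastic Process. Appl.* **115** 1437–1450.

[2] BERTOIN, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[3] BUONAGUIDI, B. (2020). The disorder problem for purely jump Lévy processes with completely monotone jumps. *J. Statist. Plann. Inference* **205** 203–218.

[4] CHRISTENSEN, S. and SOHR, T. (2020). General optimal stopping with linear costs. arXiv:2001.09470.

[5] DAYANIK, S., POOR, H. V. and SEZER, S. O. (2008). Multisource Bayesian sequential change detection. *Ann. Appl. Probab.* **18** 552–590.

[6] DAYANIK, S. and SEZER, S. O. (2006). Compound Poisson disorder problem. *Math. Oper. Res.* **31** 649–672.

[7] GAPEEV, P. V. (2005). The disorder problem for compound Poisson processes with exponential jumps. *Ann. Appl. Probab.* **15** 487–499.

[8] KARATZAS, I. and SHREVE, S. E. (1984). Connections between optimal stopping and singular stochastic control I. Monotone follower problems. *SIAM J. Control Optim.* **22** 856–877.

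[9] KATEHAKIS, M. N. and VEINOTT, A. F., JR. (1987). The multi-armed bandit problem: Decomposition and computation. *Math. Oper. Res.* **12** 262–268.

[10] NOBA, K. and YAMAZAKI, K. (2020). On singular control for Lévy processes. arXiv:2008.03021.

[11] PESKIR, G. and SHIRYAEV, A. N. (2002). Solving the Poisson disorder problem. In *Advances in Finance and Stochastics* (K. Sandmann and P. Schönbucher, eds.) 295–312. Springer, Berlin.

[12] SHIRYAEV, A. N. (1978). *Optimal Stopping Rules*. Springer, Berlin.
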